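# A short proof of the Győri–Mezei partition theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Győri and Mezei proved that every simple orthogonal polygon with $n$ vertices can be partitioned into at most $\lfloor(3n+4)/16\rfloor$ simple orthogonal polygons with at most 8 vertices each. Their proof is an extensive case study. We give a short, self-contained proof with no general position assumption. One extremal argument restricts the number of reflex vertices behind a straight cut. Applied horizontally, this restriction forces a counterexample to have exactly five reflex vertices. Applied vertically, it gives a contradiction.

## 1. Introduction

A *polygon* in this paper is a closed region of the plane bounded by a simple closed curve made of finitely many horizontal and vertical edges.

**Theorem 1 (Győri and Mezei [5]).** *Every polygon with $n$ vertices can be partitioned into at most $\lfloor(3n+4)/16\rfloor$ polygons with at most 8 vertices each.*

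**Previous work.** The bound is sharp [6, §1.1]. Theorem 1 implies Aggarwal's theorem [1; 8, Chapter 3] that $\lfloor(3n+4)/16\rfloor$ mobile guards can watch such a polygon, and it answers two questions of O'Rourke about their patrols [5]. The only proof I know is that of [5], which is also presented in Mezei's thesis [6]. It develops systems of nested cuts and lemmas for extending them from subpolygons. It then treats four main cases, with several levels of subcases.

Short proofs are known for two related results. One is the partition into $\lfloor n/4\rfloor$ pieces with at most 6 vertices (Győri [3], O'Rourke [7, 8]). The other is O'Rourke's mobile guard theorem for non-orthogonal galleries (Biniaz [2]).

**What is new.** The contribution is a simpler proof of Theorem 1 at full strength. There are three simplifications.

1. Choosing a *shortest bottleneck* (Lemma 4) handles Cases 2 and 4.1 of [5] together. In particular, the analysis of corridors disappears.
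2. This yields one numerical restriction (Corollary 5), which holds in both coordinate directions. Using it in both directions replaces the subcases of Case 4.2 of [5], including the final inspection of 14-vertex polygons.
3. Every cut is made in the polygon itself, and we record only its count of reflex vertices. Cut systems and extension lemmas are not needed, and one arithmetic criterion suffices for the induction.

**What is borrowed.** Cutting and inducting goes back to [3, 7], and I count reflex vertices as in [7]. The tree of rectangles is standard [4]. From [5] I take L-shaped cuts, the favourable residues, and the idea of finding three cuts of consecutive sizes. Lemma 1 corresponds to Case 1 of [5]. The cuts in Lemmas 3 and 6 have counterparts in its Cases 3 and 4, and its Case 4.1 makes a related extremal choice. No result of these papers is assumed.

## 2. Reduction to one cut

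Let $P$ be a polygon with $r$ reflex vertices. The angle sum gives $n=2r+4$. Theorem 1 therefore asks for at most
$$f(r)=\lfloor 3r/8\rfloor+1$$
pieces, each with at most two reflex vertices. **All congruences below are modulo 8.**

A *cut* is an axis-parallel segment, or an L-shaped path of two such segments, whose ends lie on $\partial P$ and whose other points are interior to $P$. It divides $P$ into two polygons, its *parts*. An end of the cut is reflex in neither part. Every other reflex vertex of $P$, and the bend of the cut if there is one, is reflex in exactly one part. The parts have no other reflex vertices.

Call an integer $a$ *attainable* if some cut has at most $a$ reflex vertices in one part and at most $r-1-a$ in the other. Thus $a$ is attainable if and only if $r-1-a$ is.

**Theorem 2.** *If $r\ge3$, then some $a\equiv2,5$ or $7$ is attainable.*

*Proof of Theorem 1 from Theorem 2.* Use induction on $r$. For $r\le2$, one piece suffices. Otherwise take $a$ from Theorem 2. Then $3a\equiv6,7$ or $5$, so $f(a)\le(3a-5)/8+1=3(a+1)/8$. Partition both parts by induction. The number of pieces is at most
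$$f(a)+f(r-1-a)\le\frac{3(a+1)}8+\frac{3(r-1-a)}8+1=\frac{3r}8+1.$$
Being an integer, it is at most $f(r)$. ∎

For the rest of the paper, **suppose that $P$ is a counterexample to Theorem 2.** Every attainable number is then congruent to $0,1,3,4$ or $6$. Consequently:

> **(A)** If $a-1$ and $a$ are attainable, then $a\equiv1$ or $4$. In particular, no three consecutive integers are attainable.

Reflecting $P$ in an axis or turning it through $90^\circ$ gives another counterexample. So everything we prove also holds in reflected and rotated form.

## 3. Rooms, doors and loads

At each reflex vertex, extend the horizontal edge into $P$ until it meets $\partial P$. Call the resulting cuts *doors*. A door is *single* or *double* according as one or both of its ends are reflex. Distinct doors are disjoint, and each reflex vertex lies on exactly one door.

The doors divide $P$ into rectangles, called *rooms*. Each door joins two rooms and separates $P$, so the rooms and doors form a tree. The vertical sides of a room lie on $\partial P$. Along its horizontal sides, doors alternate with edges of $P$, which we call *walls*. A door splits the angle at a reflex end as $90^\circ+180^\circ$, and at a non-reflex end as $90^\circ+90^\circ$. Hence:

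> **(B)** A reflex end of a door is a corner of exactly one of its two rooms. A non-reflex end is a corner of both.

We use the following terms.

- A *dead end* is a room with one door. A *junction* is a room with at least three doors.
- An *inner door* of a room $R$ is a door of $R$ that contains no corner of $R$.
- A *bottleneck* is a door that is an entire side of a junction.
- For a door $d$ of $R$, the *load* $\lambda(R,d)$ is the number of reflex vertices of $P$ on $d$ or beyond $d$, as seen from $R$.

The loads of the doors of any room add up to $r$.

Leave a room $R$ through a door $d$, and continue through rooms with exactly two doors until you enter a dead end or a junction. The doors crossed, including $d$, form the *passage* from $R$ through $d$.

**Lemma 1.** *Let $\lambda=\lambda(R,d)$, and let $j$ be the number of reflex vertices on the doors of this passage. Then $\lambda-1,\dots,\lambda-j$ are attainable. Hence $j\le2$, and if $j=2$ then $\lambda\equiv2$ or $5$.*

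*Proof.* A door with load $\mu$ and $i$ reflex ends has parts with $\mu-i$ and $r-\mu$ reflex vertices. So $\mu-1,\dots,\mu-i$ are attainable. The next door of the passage, if there is one, has load $\mu-i$. This proves the first claim, and the rest follows from (A). ∎

**Lemma 2.** *Let $d$ be a door of $R$ that is not a bottleneck.*

*(a) If some end of $d$ is not a corner of $R$, then either $\lambda(R,d)\equiv2$ or $5$, or $\lambda(R,d)=1$. In the latter case $d$ is single and is an entire side of a dead end behind it.*

*(b) If $d$ is an inner door of $R$, then it is an entire side of a dead end behind it.*

*Proof.* Let $S$ be the room behind $d$.

(a) By Lemma 1 we may assume $j=1$. Then $d$ is single and the passage stops in $S$. By (B), $d$ is an entire side of $S$. Since $d$ is not a bottleneck, $S$ is a dead end, and the load is 1.

(b) By (B), $d$ is double and is an entire side of $S$. Since $j\le2$, the passage stops in $S$. Again $S$ must be a dead end. ∎

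**Hooks.** A reflex vertex $v$ *sees* the top side of a room if a vertical segment goes up from $v$ to a point $o$ of that side and is interior to $P$ except possibly at its ends. If $o\in\partial P$, this segment is a cut. Otherwise $o$ lies inside a door, and we obtain a cut by continuing along the door to a reflex end $z$. We call either cut a *hook* from $v$. Downward hooks are defined symmetrically.

A hook removes $v$ from the count of reflex vertices. If it turns, the bend $o$ replaces $z$ as a reflex vertex, in the part containing everything beyond the door. Counting the bend as $z$, we get:

> **(C)** A hook that turns along a door counts the whole load of that door on one side: on the left if it turns right, and on the right if it turns left.

## 4. There are no bottlenecks

Write $x(p)$ for the abscissa of a point $p$. The figure shows the configuration that arises in Lemma 4, with doors dotted. Lemma 3 concerns the arc $t\,c\,c'u\,v$. The top side of $R$ may contain any number of doors.

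```
    +-----------------------+
    |           R           |
    +---t . . . . d . . . . +
        |         J         |
        + . e . u-----v . . +
        |       |     |     |
        c-------c'    |     |
```

**Lemma 3.** *Let $t,c,c',u,v$ be consecutive vertices of $P$, where the boundary runs from $t$ down to $c$, right to $c'$, up to $u$, and right to $v$. Suppose that $t,u,v$ are reflex and all see the top side of a room $R$. Then there is a bottleneck of length at most $x(v)-x(t)$.*

*Proof.* Let $F$ be the arc $t\,c\,c'u\,v$, and let $I$ be the part of the top side of $R$ directly above $F$. Then $I$ contains no corner of $R$. Since $P$ has no holes, the open region between $F$ and $I$ is interior to $P$. Suppose that no door contained in $I$ is a bottleneck. We sweep a cut across this region and contradict (A).

By Lemma 2(b), each door contained in $I$ is the bottom side of a dead end, which we call a *pocket*. For every other door that meets $I$, choose a reflex end, taking its end in $I$ if it has one. Such an end is reflex by (B).

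Let $X$ consist of $t,u,v$ and the ends of the pocket doors. At each abscissa occurring in $X$, make a cut as follows. Start at the highest point of $F$ with that abscissa and go up to $I$. Stop if you have reached $\partial P$. Otherwise you are inside a door. If it is a pocket door, continue straight to the top of the pocket. If not, turn along the door to its chosen end. Every vertex of $X$ with the given abscissa is an end of this cut.

All these cuts join $F$ to one boundary arc $G$, formed by $I\cap\partial P$, the three other sides of each pocket, and the chosen ends. (If $I$ lies inside a door, $G$ is just its chosen end.) A reflex vertex outside $F\cup G$ is therefore on the same side of all the cuts. The reflex vertices on $F\cup G$ are those of $X$ and the chosen ends. By (C), a chosen end is always counted on the side to which its door extends, if it is counted at all.

Thus the reflex vertices outside $X$ split into $m$ that are counted only on the left and $r-m-|X|$ that are counted only on the right. List $X$ from left to right, breaking ties arbitrarily. The cut at the $i$-th vertex has at most $m+i-1$ reflex vertices in its left part and at most $r-m-i$ in its right part. Since $|X|\ge3$, the numbers $m,m+1,m+2$ are attainable, contrary to (A). ∎

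**Lemma 4.** *There is no bottleneck.*

*Proof.* Let $d$ be a shortest bottleneck. After reflections, $d$ is the top side of a junction $J$, and its left end $t$ is reflex. The bottom side of $J$ has at least two doors. Let $e$ be the leftmost one, and let $uv$ be the wall between $e$ and the next door, with $u\in e$.

Take the hooks from $u$ and $v$ that go up to $d$ and turn left to $t$. Their left parts have $\lambda(J,e)-1$ and $\lambda(J,e)$ reflex vertices, so both numbers are attainable. By (A), $\lambda(J,e)\equiv1$ or $4$.

The door $e$ is shorter than $d$, so it is not a bottleneck. By Lemma 2(a), it is single and is the top side of a dead end, with bottom corners $c,c'$ from left to right. The left end of $e$ is not reflex, so it is a corner of $J$. Hence $t,c,c',u,v$ are consecutive vertices of $P$, as in the figure.

Let $R$ be the room above $d$. By (B), $t$ is not a corner of $R$, so it sees the top side of $R$. So do $u$ and $v$, through $d$. Lemma 3 gives a bottleneck of length at most $x(v)-x(t)$. This is shorter than $d$, a contradiction. ∎

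Together with Lemma 2(a), this gives the restriction that drives the rest of the proof.

**Corollary 5.** *If some end of a door $d$ of a room $R$ is not a corner of $R$, then $\lambda(R,d)\equiv1,2$ or $5$.* ∎

## 5. End of the proof

**Lemma 6.** *Every junction $J$ has exactly three doors, each containing exactly one corner of $J$. Up to reflection, one is at a left corner and has load $\equiv1$, and the other two are at the right corners and have loads $\equiv2$.*

*Proof.* First, an inner door of $J$ is the only door on its side of $J$. Otherwise, after reflections, an inner door $tu$ on the bottom side is followed on the right by a wall $uv$ and another door. By Lemmas 2(b) and 4, $tu$ is the top side of a dead end. Then Lemma 3, with $R=J$, contradicts Lemma 4.

We may assume that the bottom side of $J$ has at least two doors. None of them is inner, so this side consists, from left to right, of a door $e$, a wall $uv$, and another door.

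The top side has no inner door either. Such a door would be the only one there, and would be the bottom side of a dead end. The downward hooks from its two ends, turning towards the wall $uv$ if necessary, would make $\lambda(J,e)$ and $\lambda(J,e)+1$ attainable. As $\lambda(J,e)-1$ is attainable by Lemma 1, this contradicts (A).

The top side is not a bottleneck, so it contains exactly one wall, and every door of $J$ contains exactly one corner. Let $\alpha$ be the total load of the doors at the left corners, and $\beta=r-\alpha$ the total at the right corners. The upward hooks from $u$ and $v$, turning towards the top wall if necessary, show that $\alpha-1$ and $\alpha$ are attainable. Hence so are $\beta$ and $\beta-1$. By (A), each of $\alpha,\beta$ is congruent to $1$ or $4$.

By Corollary 5, each of $\alpha,\beta$ is a sum of one or two terms congruent to $1$, $2$ or $5$. The only such sums congruent to $1$ or $4$ are $1$ and $2+2$. Since $J$ has at least three doors, $2+2$ occurs. If it occurred twice, we would have $r-1\equiv7$. But $r-1$ is attainable, by Lemma 1 applied at a dead end. So $1$ and $2+2$ each occur once. ∎

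*Proof of Theorem 2.* There is a junction $J$. Otherwise the passage from a dead end would contain all $r\ge3$ reflex vertices, contrary to Lemma 1. By Lemma 6, $r\equiv5$.

Suppose that a passage with $j$ reflex vertices joins two junctions. Its loads as seen from these two junctions add up to $r+j\equiv6$ or $7$. This is impossible, since each is congruent to $1$ or $2$ by Lemma 6. So all three passages from $J$ lead to dead ends. By Lemma 1 their loads are at most 2, hence exactly $1,2,2$. Thus $r=5$.

We may assume that the two doors of load 2 are at the right corners of $J$. Let $p$ and $q$ be the left ends of the upper and the lower one. Reflecting in a horizontal line if necessary, assume $x(q)\le x(p)$. Let $s$ be the right end of the third door. Whether that door is on the top or the bottom side, $x(s)<x(p)$. By (B), the vertices $p,q,s$ are reflex.

```
                    |       |
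    +---------------p . . . +
    |       J       :       |
    + . s---q . . . : . . . +
    |   |   |       :       |
    +---+   |       :       |
```

Cut straight down from $p$ to $\partial P$. This cut is a door of the *vertical* decomposition of $P$ into rooms. The angle at $p$ on its right is $180^\circ$, so $p$ is not a corner of the room on its right.

Seen from that room, the load of this door counts $p$, $q$ and $s$. It does not count the other reflex vertex on or beyond the upper right door of $J$. Since $r=5$, the load is $3$ or $4$. This contradicts Corollary 5 for $P$ turned through $90^\circ$. ∎

This proves Theorem 2, and with it Theorem 1.

## References

[1] A. Aggarwal, *The art gallery theorem: its variations, applications and algorithmic aspects*, PhD thesis, Johns Hopkins University, 1984.

[2] A. Biniaz, Art galleries and mobile guards: revisiting O'Rourke's proof, *ESA 2024*, LIPIcs 308, Article 27.

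[3] E. Győri, A short proof of the rectilinear art gallery theorem, *SIAM J. Algebraic Discrete Methods* 7 (1986), 452–454.

[4] E. Győri, F. Hoffmann, K. Kriegel and T. Shermer, Generalized guarding and partitioning for rectilinear polygons, *Comput. Geom.* 6 (1996), 21–44.

[5] E. Győri and T. R. Mezei, Partitioning orthogonal polygons into ≤ 8-vertex pieces, with application to an art gallery theorem, *Comput. Geom.* 59 (2016), 13–25. arXiv:1509.05227.

[6] T. R. Mezei, *Extremal solutions to some art gallery and terminal-pairability problems*, PhD thesis, Central European University, 2017. arXiv:1708.08691.

[7] J. O'Rourke, An alternate proof of the rectilinear art gallery theorem, *J. Geom.* 21 (1983), 118–130.

[8] J. O'Rourke, *Art Gallery Theorems and Algorithms*, Oxford University Press, 1987.
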